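\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newreptheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{note}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^1}

\begin{document}

\title[The optimal volume bound for complements of periodic geodesics]{The optimal constant in the volume bound for complements of periodic geodesics}
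\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-Migueles bounded the volume of the canonical lift complement of a filling geodesic from below by $v_3/2$ per homotopy class of arcs in a pants decomposition. We replace $v_3/2$ by $v_8$, the volume of the regular ideal octahedron, for every multicurve and every lift. On every surface and for every multicurve, canonical lifts attain the new bound up to a bounded additive error. We also disprove his conjecture that the canonical lift has the least volume among all lifts: it fails by an arbitrarily large factor.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be an orientable hyperbolic surface of finite area and let $p\colon PT^1\Sigma\to\Sigma$ be its bundle of tangent lines. A \emph{lift} of a primitive closed geodesic $\gamma$ is a knot $\widetilde\gamma$ in $PT^1\Sigma$ with $p\circ\widetilde\gamma=\gamma$, and we write $M_{\widetilde\gamma}$ for its exterior. The tangent lines of $\gamma$ form the \emph{canonical lift} $\widehat\gamma$. Foulon and Hasselblatt \cite{FH13} showed that $M_{\widehat\gamma}$ is hyperbolic exactly when $\gamma$ fills $\Sigma$; for the hyperbolicity of other lifts see \cite{CR20}.
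\vskip .2cm
This paper is about the volume of these manifolds. Bergeron, Pinsky and Silberman \cite{BPS19} bounded $\Vol(M_{\widehat\gamma})$ from above by a multiple of the length of $\gamma$. In the other direction, Rodr\'iguez-Migueles (\cite{Rod20}, Theorem 1.5) proved that for every pants decomposition
\begin{equation}\label{old}
\Vol(M_{\widehat\gamma})\geq \frac{v_3}{2}\sum_{P}\big(\sharp\{\text{homotopy classes of $\gamma$-arcs in $P$}\}-3\big),
\end{equation}
where $P$ runs over the pairs of pants and $v_3=1.0149\ldots$ is the volume of the regular ideal tetrahedron. This inequality was extended, with the same constant, to lifts in Seifert fibered spaces \cite{CR20}. It underlies the lower bounds for random geodesics in \cite{CKMV23} and for modular links in \cite{HIR24}. Its order of growth is correct on some families \cite{Rod20b,HIR24}, but the upper and lower constants there are far apart. For pairs of simple multicurves, where \eqref{old} stays bounded, the volume was estimated by other methods in \cite{CRY22}.
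\vskip .2cm
Our main result determines the best constant in \eqref{old}. Let $\Pi$ be a \emph{multicurve}, that is, a non-empty union of disjoint simple closed geodesics. It cuts $\Sigma$ into \emph{pieces} and cuts $\gamma$ into \emph{$\gamma$-arcs}. We consider these arcs without orientation, up to homotopies that keep the endpoints on the boundary of the piece. A class of $\gamma$-arcs in a piece $Q$ is \emph{isolated} if it has a simple representative that misses some representative of every class of $\gamma$-arcs in $Q$. Isolated classes can be realized disjointly, so there are at most $3|\chi(Q)|$ of them. Set
$$N(\gamma,\Pi)=\sum_Q\sharp\{\text{non-isolated homotopy classes of $\gamma$-arcs in $Q$}\},$$
and let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron.

\begin{theorem}\label{main}
Let $\Pi$ be a multicurve on $\Sigma$, let $\gamma$ be a filling closed geodesic, and let $\widetilde\gamma$ be any lift with hyperbolic exterior. Then
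$$\Vol(M_{\widetilde\gamma})\geq v_8\,N(\gamma,\Pi).$$
In particular, for a pants decomposition,
$$\Vol(M_{\widehat\gamma})\geq v_8\sum_{P}\big(\sharp\{\text{homotopy classes of $\gamma$-arcs in $P$}\}-3\big).$$
\end{theorem}

This multiplies \eqref{old} by $2v_8/v_3>7.2$. No further improvement of the constant is possible, on any surface or for any multicurve:

\begin{theorem}\label{sharp}
For every $\Sigma$ and every multicurve $\Pi$ there are a constant $C$ and filling closed geodesics $\gamma_n$ with $|N(\gamma_n,\Pi)-n|\le C$ and
$$v_8\,N(\gamma_n,\Pi)\leq \Vol(M_{\widehat{\gamma_n}})\leq v_8\,N(\gamma_n,\Pi)+C.$$
\end{theorem}

Thus the least volume of a canonical lift complement with $N(\gamma,\Pi)\ge n$ is $v_8n+O(1)$.
\vskip .2cm
The bound of Theorem \ref{main} does not depend on the lift. The strongest conceivable bound of this kind was proposed in (\cite{Rod20}, Conjecture 5.2): that $\Vol(M_{\widetilde\gamma})\ge\Vol(M_{\widehat\gamma})$ for every lift of a filling geodesic. We show that this is false, even up to a multiplicative constant.

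\begin{theorem}\label{conj}
There are constants $c,C>0$ such that, for every large Fibonacci number $m$, the once-punctured torus carries a filling closed geodesic $\gamma$ with
$$\Vol(M_{\widehat\gamma})\geq c\,m\log m\qquad\text{and}\qquad v_8(2m-3)\leq\min_{\widetilde\gamma}\Vol(M_{\widetilde\gamma})\leq Cm,$$
where the minimum is over the lifts with hyperbolic exterior.
\end{theorem}

As in \cite{Rod20}, we prove the lower bound by cutting along the tori over $\Pi$ and applying the theorem of Agol, Storm and Thurston \cite{AST07}. We then use the Euler characteristic of the guts and Miyamoto's inequality \cite{Miy94}, where \cite{Rod20} counts cusps. This combination is well known (see \cite{Ago10,FKP13}); what has to be done here is to identify the $I$-bundles in the cut manifold. The examples of Theorem \ref{sharp} are knotted versions of the octahedral links of Pinsky, Purcell and Rodr\'iguez-Migueles \cite{PPR23} (see also \cite{Le25}), placed near a homoclinic orbit. Those of Theorem \ref{conj} use the layering of $PT^1\Sigma$ by line fields from \cite{CRY22}, and twisting along drilled curves as in (\cite{Rod20}, Section 3).
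\vskip .2cm
Section \ref{s2} collects the tools. In section \ref{s3} we construct geodesics whose volume grows by one octahedron per class of arcs. Section \ref{s4} contains the proof of Theorem \ref{main}, followed by those of Theorems \ref{sharp} and \ref{conj}. In section \ref{s5} we extend Theorem \ref{conj} to other surfaces and say what is left open.

\section{Topology and geometry of $M_{\widetilde\gamma}$}\label{s2}

\subsection{Isotopies and twists}\label{iso}
We will use three standard facts.
\begin{enumerate}
\item Let $\alpha$ be a primitive essential closed curve with transverse self-intersections. If its lifts to the universal cover are embedded and pairwise cross at most once, then it has minimal self-intersection \cite{HS85}. In that case its canonical lift is isotopic to that of the geodesic in its class (\cite{HS94}; see \cite{Rod20}, Section 2.1).
\item If $T$ is a surface, the graph in $T\times[0,1]$ of a path in $T$ depends, up to isotopy relative to its endpoints, only on the homotopy class of the path. The same holds for graphs of loops in $T\times\Sp$.
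\item Suppose that a simple closed curve $c$ on an embedded two-sided surface has been drilled out. Regluing along the surface by the $t$-th power of the Dehn twist about $c$ does not change the drilled manifold, and it adds $\pm t$ longitudes to the meridian of $c$. Pushing a point once around the core of an annulus is the product of opposite Dehn twists about the two boundary curves.
\end{enumerate}

\subsection{Volume and Dehn filling}
We write $\|X\|$ for the simplicial volume of a compact orientable $3$-manifold with toral boundary. It is multiplicative under finite covers, it does not increase under Dehn filling, and $\Vol(X)=v_3\|X\|$ if $X$ is hyperbolic. If $X$ is hyperbolic and some of its cusps are filled along slopes that all tend to infinity, the fillings are eventually hyperbolic and their volumes tend to $\Vol(X)$. See (\cite{Thu79}, Chapters 5 and 6).

\begin{lemma}\label{oct}
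Let $X$ be a compact oriented $3$-manifold with toral boundary. Suppose that the space obtained by collapsing each boundary torus to a vertex is decomposed into $n$ octahedra and $t$ tetrahedra, glued along triangles. If $M$ is a hyperbolic Dehn filling of some boundary components of $X$, then $\Vol(M)\le v_8n+v_3t$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\rho$ be the representation of $\pi_1X$ induced by the holonomy of $M$. The image of each vertex stabilizer is abelian, discrete and torsion free, so it fixes a point of $\partial\mathbb H^3$. We can therefore send the vertices of the lifted decomposition $\rho$-equivariantly to $\partial\mathbb H^3$. Cut each octahedron into four tetrahedra around a diagonal and straighten all the tetrahedra. Their signed volumes add up to the volume of $\rho$, which is $\Vol(M)$ (\cite{Dun99}, Section 2.5, and \cite{Fra04}).

Each tetrahedron contributes at most $v_3$. If one of the four tetrahedra of an octahedron is not positively oriented, the octahedron contributes at most $3v_3<v_8$. Otherwise their dihedral angles $\theta_i\in(0,\pi)$ along the diagonal add up to $2\pi$. An ideal tetrahedron with an angle $\theta$ has volume at most $2\Lambda(\theta/2)$, where the Lobachevsky function $\Lambda$ is concave on $[0,\pi/2]$ (see \cite{BPS19}, Section 3). So the contribution is at most $8\Lambda(\pi/4)=v_8$.
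\end{proof}

\subsection{Guts}\label{guts}
Let $M$ be a compact orientable $3$-manifold with hyperbolic interior of finite volume, and let $S\subset M$ be a two-sided essential surface. Let $Y$ be $M$ cut along $S$, and let $\partial_0Y\subset\partial Y$ be the two copies of $S$. Removing neighborhoods of the characteristic annuli splits $Y$ into parts of three kinds, which meet $\partial_0Y$ in $\pi_1$-injective subsurfaces (see \cite{Ago10}, Section 2):
\begin{itemize}
\item solid tori and thickened tori, which meet $\partial_0Y$ in annuli;
\item $I$-bundles, which meet $\partial_0Y$ in their horizontal boundary;
\item acylindrical parts. Their union $G$ is the \emph{guts}, and it has a hyperbolic metric of finite volume with geodesic boundary $\partial_0G=G\cap\partial_0Y$.
\end{itemize}
The two inequalities below are (\cite{AST07}, Theorem 9.1) and (\cite{Miy94}, Theorem 4.2).

\begin{theorem*}[Agol--Storm--Thurston, Miyamoto]
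In this situation,
\begin{equation}\label{astm}
\Vol(M)\ge\Vol(G)\ge\frac{v_8}{2}\,|\chi(\partial_0G)|.
\end{equation}
\end{theorem*}

We apply this to $M=M_{\widetilde\gamma}$ and $S=p^{-1}(\Pi)\cap M$. For a piece $Q$ we have $p^{-1}(Q)\cong Q\times\Sp$. Its universal cover is $\widetilde Q\times\R$, with $\widetilde Q\subset\mathbb H^2$ convex, and it has one \emph{boundary plane} over each geodesic line of $\partial\widetilde Q$. Two geodesics of $\mathbb H^2$ cross at most once, so every lift of a $\widetilde\gamma$-arc joins two \emph{different} boundary planes. An oriented homotopy class of essential arcs in $Q$ is the same as a $\pi_1Q$-orbit of ordered pairs of distinct boundary lines. No element of $\pi_1Q$ exchanges two such lines, since it would have a fixed point. Hence each class gives exactly two oriented classes.

The next lemma is (\cite{Rod20}, Lemma 2.6) for an arbitrary lift.

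\begin{lemma}\label{ess}
If $\gamma$ fills and $M_{\widetilde\gamma}$ is hyperbolic, then $S$ is essential.
\end{lemma}

\begin{proof}[\bf Proof]
The boundary of a compressing disk in $p^{-1}(Q)$ would bound a disk $D$ in a boundary torus, and $D$ would meet $\widetilde\gamma$. In $\widetilde Q\times\R$ the two disks bound a ball. A lifted arc starting in $D$ cannot leave this ball, so it returns to the same boundary plane, which is impossible. Thus $S$ is incompressible. Its components are tori with at least one puncture, so it is also boundary incompressible.
\end{proof}

\section{Sequences of closed geodesics with one octahedron per arc}\label{s3}

We first bound the volumes of a family of closed braids, and then realize that family by periodic orbits of the geodesic flow.

Let $T$ be a one-holed torus, and let $a,b$ be simple loops that cross once, at an interior base point $x$. Fix an embedding of $T\times[0,1]$ in $PT^1\Sigma$, an arc $r$ that joins $(x,1)$ to $(x,0)$ outside $T\times[0,1]$, and an integer $k$. Let $K_n$ be the knot formed by $r$ and the graph of the loop
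$$(ba^{k+1})(ba^{k+2})\cdots(ba^{k+n}).$$

\begin{proposition}\label{braid}
There is a constant $C$ such that $\Vol(PT^1\Sigma\setminus K_n)\le v_8n+C$ whenever this complement is hyperbolic.
\end{proposition}

\begin{proof}[\bf Proof]
Take two disjoint annuli parallel to $a$, which $b$ crosses one after the other just before it returns to $x$. Let $\tau$ be the Dehn twist in the first one for which $\tau(b)\simeq ba$, and call the second one $A$. Let $H\subset T\times\R$ be the line that is the graph of $\tau^j(b)\simeq ba^j$ over $[j,j+1]$, for each $j\in\Z$. The map $(z,t)\mapsto(\tau z,t+1)$ preserves $W_\infty=(T\times\R)\setminus H$. Let $W$ be the quotient.

\begin{claim}
$W$ has an ideal cell decomposition with a single octahedron.
\end{claim}

\begin{proof}[Proof]
In the mapping torus of $\tau$, shift the $t$-coordinate by an amount that increases from $0$ to $1$ across $A$. Since $\tau$ is the identity on $A$, this extends by the identity to a homeomorphism. It carries $b\times\{0\}$ to a curve isotopic to the image of $H$. So $W$ is the mapping torus of $\tau$ minus $b\times\{0\}$.

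Cut it along the fiber. We get $T\times[0,1]$ with one curve drilled from each end, and the two curves cross once. This block is an ideal octahedron, as in \cite{PPR23}. To see it, cut $T$ into a square along two arcs parallel to the two curves. The block becomes a cube. Collapse its four vertical edges, and the two drilled segments on its top and bottom, to six ideal vertices. The top and bottom become two triangles each and the four sides become triangles. On each end of the block the two triangles form the unique ideal triangulation of the thrice-punctured sphere with an edge from $\partial T$ to itself. Hence the two ends match in $W$.
\end{proof}

Drill two more curves from $PT^1\Sigma\setminus K_n$: the curve $\partial T\times\{1/2\}$, whose neighborhood we take to contain $\partial T\times[0,1]$, and a copy of the twisting curve of $\tau$ just above $T\times\{1\}$. The result $X_n$ is the union of a manifold $X$, which does not depend on $n$, and the slab of $W_\infty$ between the levels $k+1$ and $k+n+1$. Use the deck group to identify the top of the slab with a fixed fiber. The gluing map to $X$ then depends on $n$ only through a power of $\tau$, and the second drilled curve absorbs this power by \ref{iso}(3).

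The octahedron of $W$ lifts to octahedra $O_j\subset W_\infty$, $j\in\Z$, and there is an $R$ such that $O_j$ lies between the levels $j-R$ and $j+R$. Keep the $O_j$ with $k+1+R<j<k+n+1-R$. There are at most $n$ of them. For large $n$ the rest of the slab consists of two end pieces which, up to deck transformations, do not depend on $n$. Together with $X$ they form a fixed polyhedron. Triangulate it once and for all, extending the triangles along which it meets the octahedra. Lemma \ref{oct} now gives the bound.
\end{proof}

\begin{proposition}\label{family}
For every $\Sigma$ and $\Pi$ there are a constant $C$ and filling closed geodesics $\gamma_n$, $n\ge2$, such that $N(\gamma_n,\Pi)\ge n-C$ and $\Vol(M_{\widehat{\gamma_n}})\le v_8n+C$.
\end{proposition}

\begin{proof}[\bf Proof]
The geodesic $\gamma_n$ will spiral $n$ times towards a curve of $\Pi$, with one more turn each time, and will follow a fixed homoclinic orbit in between.
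\vskip .2cm
\emph{The homoclinic orbit.} Orient a component $\eta$ of $\Pi$. In the upper half plane, let it lift to the axis $\eta_0$ from $0$ to $\infty$, with deck transformation $z\mapsto\lambda z$, $\lambda>1$. Fix a filling closed geodesic $\delta$. Any geodesic that follows $\delta$ closely enough for two periods crosses every simple closed geodesic.

A dense orbit of the geodesic flow contains a segment that starts by crossing $\eta$ almost perpendicularly from left to right, ends by crossing it almost perpendicularly from right to left, and follows $\delta$ very closely for two periods, far from both ends. Lift it to a segment from $\eta_0$ to a translate $g\eta_0$. Each of these two lines lies to the right of the other. Let $\beta$ be the geodesic from $0$ to $g(\infty)$. Its projection is asymptotic to $\eta$ from the right at both ends, and it too follows $\delta$ closely for two periods.
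\vskip .2cm
\emph{Coordinates.} Take a unit vector at $z$, close to a positive tangent vector of $\eta_0$, whose geodesic runs from $v$ to $1/u$. Put
$$\varphi=\log_\lambda|z|,\qquad U=u\lambda^{\varphi},\qquad V=v\lambda^{-\varphi}.$$
Then $(U,V,\varphi \bmod 1)$ are coordinates near $\widehat\eta$, and $u,v$ are constant along flow lines. Choose a small box $B=\{0\le U\le\varepsilon,\ 0\le V\le\varepsilon'\}$ which the orbit $\widehat\beta$ leaves once and enters once, both times at $\varphi\equiv0$. Rescale $u$ and $v$ so that $\varepsilon=\varepsilon'=1$. The function $h=-\log_\lambda(UV)$ is constant along flow lines. Its level sets in $B$ are annuli, and an orbit that enters $B$ at level $h$ and angle $\varphi$ leaves at the same level and angle $\varphi+h$.

Following the flow along $\widehat\beta$ gives a map from a neighborhood of its exit point in $\{U=1\}$ to a neighborhood of its entry point in $\{V=1\}$. This map is induced by a M\"obius transformation acting on both endpoints of a geodesic. So, with $\varphi$ taken near $0$, it has the form $(u,v)\mapsto(F_1(u),F_2(v))$, where $F_1,F_2$ are analytic local diffeomorphisms with $F_1(1)=0$ and $F_2(0)=1$. We parametrize the flow segments with $v>0$ and $F_1(u)>0$ by
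$$\sigma=-\log_\lambda v,\qquad \nu=-\log_\lambda F_1(u).$$
For a large integer $k_0$, the segments with $\sigma,\nu\ge k_0$ fill an embedded box $[k_0,\infty)^2\times[0,1]$ in $PT^1\Sigma$ that meets $B$ only at its two ends. The segment $(\sigma,\nu)$
\begin{equation}\label{ends}
\text{leaves $B$ at }(h,\varphi)=(\sigma+e(\nu),\,e(\nu))\quad\text{and enters $B$ at }(h,\varphi)=(\nu-f(\sigma),\,f(\sigma)),
\end{equation}
where $e(\nu)=-\log_\lambda F_1^{-1}(\lambda^{-\nu})$ and $f(\sigma)=\log_\lambda F_2(\lambda^{-\sigma})$. The functions $e,f$ are strictly monotone, and they and their derivatives tend to $0$. We take $k_0$ so large that all four are bounded by $1/10$, and that every segment of the box follows $\delta$ closely and crosses $\Pi$ in the same pattern as $\beta$.
\vskip .2cm
\emph{The geodesics.} Put $k_i=k_0+2+i$ for $1\le i\le n$, and read indices modulo $n$. By Brouwer's fixed point theorem the system
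$$\nu_{i-1}=k_i+e(\nu_i),\qquad\sigma_i=k_i-f(\sigma_{i-1})$$
has a solution with $|\sigma_i-k_i|\le1/10$ and $|\nu_i-k_{i+1}|\le1/10$. By \eqref{ends}, these equations say that after the segment $(\sigma_{i-1},\nu_{i-1})$ the orbit winds $k_i$ times in $B$ and leaves along the segment $(\sigma_i,\nu_i)$. Call this passage through $B$ the $i$-th \emph{run}. It takes place at a level $h_i$ with $|h_i-k_i|\le1/5$. We obtain a closed geodesic $\gamma_n$. It is primitive because the $k_i$ are distinct, and it fills because it follows $\delta$.

Each run lies to the right of $\eta$ and misses $\Pi$, so it is contained in a $\gamma_n$-arc. This arc has a lift from $\ell_-$ to $\lambda^{k_i}\ell_+$, where $\ell_\pm\neq\eta_0$ are two fixed lines over $\Pi$. The distance between these lines is an invariant of the homotopy class, and it equals $k_i\log\lambda+\text{const}+o(1)$. If $k_0$ is large, the $n$ classes are therefore distinct, and $N(\gamma_n,\Pi)\ge n-3|\chi(\Sigma)|$.
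\vskip .2cm
\emph{The braid.} Extend $h$ over the box $[k_0,\infty)^2\times[0,1]$ by
$$h(\sigma,\nu,t)=(1-t)(\sigma+e(\nu))+t(\nu-f(\sigma)).$$
Let $D=\{|\nu-\sigma-1|\le1/2\}$. The derivative of $h$ in the direction $(1,1,0)$ is at least $9/10$, so $(h,\nu-\sigma,t)$ are coordinates on $D\times[0,1]$. Let $\mathcal E$ be the part of $B\cup(D\times[0,1])$ where $k_0+2\le h<\infty$. Each level set of $h$ in $\mathcal E$ is an annulus together with a band that joins its two boundary circles near $\varphi=0$. It is two-sided, hence orientable, hence a one-holed torus $T$. So $\mathcal E\cong T\times[k_0+2,\infty)$. We choose the product structure so that $\varphi$ varies by less than $1/2$ along the vertical lines in $B$. Let $a$ be the core of the annulus, and let $b$ go through the band and cross the annulus near $\varphi=0$.

For $i<n$ the segment $(\sigma_i,\nu_i)$ lies in $D\times[0,1]$, and $h$ increases along it from $h_i$ to $h_{i+1}$. So from the start of the first run to the end of the last, $\widehat{\gamma_n}$ is an arc in $T\times[h_1,h_n]$ along which $h$ does not decrease. Up to short paths at its ends, it projects to
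$$a^{k_1}(ba^{k_2})\cdots(ba^{k_n}),$$
and it is isotopic to the graph of this path.

The rest of $\widehat{\gamma_n}$ is the segment $(\sigma_n,\nu_n)$. Its parameters lie in the connected set
$$\{\sigma\ge k_1+9/10,\ |\nu-k_1|\le1/10\},$$
which misses $D$. For each $(\sigma,\nu)$ in this set, consider the corresponding segment together with the part of $\mathcal E$ between the levels of its endpoints. This is a continuous family of embeddings of $T\times[0,1]$ with an arc attached from top to bottom. By isotopy extension we may assume that the block and the arc do not depend on $n$. Finally, shrink the block slightly, and move the fixed factor $a^{k_1}$ and the two short paths into the outer arc. Then $\widehat{\gamma_n}$ is isotopic to the knot $K_{n-1}$ of Proposition \ref{braid}, with $k=k_1$, and the volume bound follows.
\end{proof}

\section{Lower bound on the volume of $M_{\widetilde\gamma}$}\label{s4}

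We keep the notation of subsection \ref{guts}. In this section we prove:

\begin{reptheorem}{main}
Let $\Pi$ be a multicurve on $\Sigma$, let $\gamma$ be a filling closed geodesic, and let $\widetilde\gamma$ be any lift with hyperbolic exterior. Then $\Vol(M_{\widetilde\gamma})\geq v_8\,N(\gamma,\Pi)$.
\end{reptheorem}

The surface $\partial_0Y$ is the union of the boundary tori of the manifolds $p^{-1}(Q)$, punctured at the endpoints of the $\widetilde\gamma$-arcs. We must bound the part of it that is taken up by $I$-bundles.

Let $J\subset p^{-1}(Q)$ be an $I$-bundle part of $Y$ with $\chi(J)<0$, and let $F$ be a component of its horizontal boundary. The disk components of the complement of $F$ in its torus are the \emph{holes} of $F$. Write $\overline F$ for the union of $F$ and its holes. Since $\chi(F)<0$ there is at least one hole. Since $F$ is $\pi_1$-injective in $\partial_0Y$, every hole contains an endpoint of a $\widetilde\gamma$-arc.

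\begin{lemma}\label{window}
All the $\widetilde\gamma$-arcs that start in $\overline F$ project to a single oriented homotopy class $\omega$. Moreover $\overline F$ is a disk or an annulus, and if it is an annulus then $\omega$ is isolated.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\widetilde J$ be a component of the preimage of $J$ in $\widetilde Q\times\R$, and let $\widetilde F$ be a component of its horizontal boundary lying over $F$. Exchanging the ends of the $I$-fibers gives a homeomorphism $\iota\colon\widetilde F\to\widetilde F'$ onto a component of the horizontal boundary, and $\iota$ reverses the boundary orientation. Let $E$ and $E'$ be the boundary planes that contain $\widetilde F$ and $\widetilde F'$.

The holes of $F$ lift to holes of $\widetilde F$, and $\widetilde F$ has at least two of them. Indeed, either $F$ lies in a disk of the torus, and then it has two holes because $\chi(F)<0$, or else $\widetilde F\to F$ has infinite degree.

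As $\widetilde Q\times\R$ is contractible, a lifted $\widetilde\gamma$-arc $\alpha$ has a linking number with every loop in its complement. Recall that the endpoints of $\alpha$ lie on different planes. For a loop in a boundary plane, the linking number is zero if $\alpha$ has no endpoint on that plane. Otherwise it is the winding number around that endpoint, with a sign that depends only on the endpoint. If $c$ bounds a hole of $\widetilde F$, then $c$ and $\iota(c)$ are homotopic in $\widetilde J$, so they have the same linking number with every lifted arc.

\begin{claim}
$E\neq E'$.
\end{claim}

\begin{proof}[Proof]
Suppose that $E=E'$. Let $c$ bound a hole of $\widetilde F$. Oriented as part of $\partial\widetilde F$, it winds clockwise around an endpoint in that hole. Hence $\iota(c)$ is clockwise as well. Since $\iota$ reverses orientation, $\iota(c)$ is counterclockwise when oriented as part of $\partial\widetilde F'$, which means that $\widetilde F'$ lies inside it. A connected subsurface of the plane lies inside at most one of its boundary circles. But $\widetilde F$ has two holes, a contradiction.
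\end{proof}

A lifted arc that starts in the hole bounded by $c$ links $c$. So it links $\iota(c)\subset E'$, and therefore it ends on $E'$. This proves the first assertion, with $\omega$ the class determined by $(E,E')$.

The image of $\pi_1F$ in $\pi_1(Q\times\Sp)$ preserves both $E$ and $E'$, so it consists of powers of the fiber. In particular $\overline F$ is not the whole torus. Its complement has no disk component, so $\overline F$ is a disk, or an annulus whose core is the fiber.

In the second case, the $I$-fibers that start on one boundary circle of $\overline F$ form a properly embedded annulus in $Q\times\Sp$ that misses $\widetilde\gamma$. Its core is the fiber and its spanning arcs represent $\omega$. It is therefore essential, and isotopic to $\omega_0\times\Sp$ for a simple arc $\omega_0$ in the class $\omega$ (\cite{Hat}, Proposition 1.11). Extend this isotopy to $Q\times\Sp$ and project the $\widetilde\gamma$-arcs to $Q$. We get representatives of all their classes that miss $\omega_0$. Hence $\omega$ is isolated.
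\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\mathcal R$ be the union of the surfaces $\overline F$, over all $J$ and $F$ as above. The surfaces $F$ are disjoint, so any two of the $\overline F$ are nested or disjoint. Each component of $\mathcal R$ is thus one of them. Outside $\mathcal R$, the surface $\partial_0Y$ consists of components of $\partial_0G$ and of annuli. The tori have Euler characteristic zero, so
$$|\chi(\partial_0G)|\ \ge\ -\chi(\partial_0Y\setminus \mathcal R)\ =\ \sharp\{\text{endpoints outside }\mathcal R\}+\sharp\{\text{disk components of }\mathcal R\}.$$

There are $2N(\gamma,\Pi)$ oriented non-isolated classes. For each of them choose a $\widetilde\gamma$-arc in the class and take its starting point. By Lemma \ref{window}, none of these points lies in an annulus component of $\mathcal R$, and no two lie in the same disk component. Therefore $|\chi(\partial_0G)|\ge2N(\gamma,\Pi)$. Lemma \ref{ess} and \eqref{astm} give $\Vol(M_{\widetilde\gamma})\ge v_8N(\gamma,\Pi)$.

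The statement for pants decompositions follows, since a pair of pants has at most three isolated classes.
\end{proof}

\begin{note}\label{links}
The proof applies without change to a filling union of closed geodesics, none of them in $\Pi$. So the theorem can also be applied to the preimage of $\gamma$ in any finite cover.
\end{note}

\begin{note}
For non-canonical lifts, (\cite{Rod20}, Corollary 4.3) and \cite{CR20} count isotopy classes of $\widetilde\gamma$-arcs, which can be more numerous than homotopy classes. The constant $v_8$ holds for that count too. Call two $\widetilde\gamma$-arcs \emph{parallel} if they are opposite sides of a rectangle that otherwise misses $\widetilde\gamma$ and has its other two sides on the tori. In Theorem \ref{main} one may replace $N(\gamma,\Pi)$ by the number of classes, for the relation generated by parallelism, that lie over non-isolated homotopy classes.

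It suffices to see that the arcs starting in a disk $\overline F$ are parallel. Their lifts project to geodesic segments between the same two lines. The region between these lines is foliated by the geodesics orthogonal to their common perpendicular, and each segment crosses each leaf once. So the lifts form a braid in $\R^2\times[0,1]$, whose complement is a product. The annulus of $I$-fibers over $\partial\overline F$ encloses these strands and no other lifted arc. It is incompressible in the product and joins the two ends, so it is isotopic to a vertical annulus \cite{Wal68}. The ball that it cuts off is thus a product with vertical strands, and this ball embeds in $p^{-1}(Q)$.
\end{note}

\subsection{Optimality of the constant}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
For the geodesics of Proposition \ref{family}, Theorem \ref{main} gives
$$v_8(n-C)\le v_8N(\gamma_n,\Pi)\le\Vol(M_{\widehat{\gamma_n}})\le v_8n+C.$$
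Enlarging $C$ gives the statement.
\end{proof}

\subsection{Lifts of smaller volume than the canonical lift}

Identify the once-punctured torus with $T_0=(\R^2\setminus\Z^2)/\Z^2$, and let $a,b$ be the horizontal and vertical generators of its fundamental group. The angle $\theta$ of a line identifies $PT^1T_0$ with $T_0\times(\R/\pi\Z)$. We will use the following case of (\cite{CRY22}, Theorem B).

\begin{theorem*}[Cremaschi--Rodr\'iguez-Migueles--Yarmola]
There is a constant $c_0>0$ such that, for simple closed curves $\alpha,\alpha'$ on $T_0$ with distinct slopes, the complement of $\alpha\times\{0\}$ and $\alpha'\times\{\pi/2\}$ has volume at least $c_0$ times the distance between their slopes in the Farey graph.
\end{theorem*}

\begin{proof}[\bf Proof of Theorem \ref{conj}]
Choose distinct numbers $d_1,\dots,d_{4m}\in(0,1/2)$ and distinct integers $k_1,\dots,k_{4m}\ge3$ such that
\begin{equation}\label{order}
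k_i<k_j\iff d_i<d_j.
\end{equation}
Consider the closed polygonal curve on $T_0$ whose segments $s_1,\dots,s_{4m}$ point east, north, west and south in turn. The segment $s_i$ runs along a row or column of unit squares, at distance $d_i$ from the wall on its left, and crosses $k_i$ edges of the grid. The curve represents the primitive class
$$a^{k_1}b^{k_2}a^{-k_3}b^{-k_4}\cdots a^{-k_{4m-1}}b^{-k_{4m}}.$$
All its turns are to the left. Bend each segment slightly and round the corners, to get a nearby smooth curve $\alpha$ of positive curvature. Let $\gamma$ be the geodesic homotopic to $\alpha$.

\begin{claim}\label{minpos}
The curve $\alpha$ is self-transverse and has minimal self-intersection.
\end{claim}

\begin{proof}[Proof]
The squares lift to a tiling of the universal cover of $T_0$ whose dual graph is a tree. The word is cyclically reduced, so each lift of $\alpha$ is embedded and follows a line in this tree. Two distinct lifts can meet only in the squares of their common subpath. We check that they cross at most once, and transversally.
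\begin{itemize}
\item The subpath is a single square. Then either both lifts go straight and cross once, or both turn and lie in opposite quarters of the square.
\item The lifts run through the subpath in opposite directions. As both only turn left, the subpath lies in one row or column, and they stay in opposite halves of it.
\item They run in the same direction and share no turn. If they use translates of the same segment, then in that row or column they are graphs of translates of one strictly convex function, and such graphs cross at most once. Otherwise they can cross only at an end of the subpath, and only if it is the segment farther from the wall that stops there. By \eqref{order} that segment is the longer one, so this cannot happen at both ends.
\item They share a turn. The two segments arriving at it have different lengths, and so do the two leaving it. In each pair the one nearer the wall is shorter, so it turns away first without crossing the other. The only possible crossing is the one at the shared turn.\qedhere
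\end{itemize}
\end{proof}

By \ref{iso}(1), $M_{\widehat\gamma}$ is the exterior of $\widehat\alpha$. The angle $\theta$ increases strictly along $\alpha$, so $\widehat\alpha$ is a closed braid with $2m$ strands. For $\theta\in[-\pi/4,\pi/4]$ the strands move in $2m$ disjoint thin horizontal annuli, one for each horizontal segment, from one corner to the next. For $\theta\in[\pi/4,3\pi/4]$ they move likewise in disjoint vertical annuli.

At the level $\theta=0$, drill $2m+1$ horizontal circles that separate the horizontal annuli from each other and from the puncture. At the level $\theta=\pi/2$, drill $2m+1$ vertical circles in the same way. Call the resulting manifold $X$. By \ref{iso}(3), $X$ depends on the $d_i$ but not on the $k_i$, and $M_{\widehat\gamma}$ is a Dehn filling of $X$. Up to a fixed additive constant, the twisting coefficient on a circle is the difference of the signed integers $\pm k_i$ on its two sides, where the puncture counts as $0$. So all the filling slopes tend to infinity when the $k_i$ and all their differences do.

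Each of the levels $\theta=0$ and $\theta=\pi/2$ meets $X$ in $2m+1$ thrice-punctured spheres. They cut $X$ into two parts $Z$ and $Z'$. The part $Z$, where $0\le\theta\le\pi/2$, is a product $F\times[0,1]$. Here $F$ is $T_0$ punctured at the $2m$ corners that lead from a horizontal to a vertical segment. The horizontal circles are drilled from one end and the vertical circles from the other. These are two pants decompositions of $F$ with no common curve, so $Z$ is acylindrical, and by Thurston's theorem \cite{Thu82} it is hyperbolic with geodesic boundary. The same holds for $Z'$. Thrice-punctured spheres are rigid, so $X$ is hyperbolic and $\Vol(X)=\Vol(Z)+\Vol(Z')$. Given the $d_i$, we now fix the $k_i$ so large and so far apart that $M_{\widehat\gamma}$ is hyperbolic and
\begin{equation}\label{VZ}
\Vol(M_{\widehat\gamma})\ge\Vol(Z).
\end{equation}
In particular $\gamma$ fills.

\begin{claim}\label{lattice}
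If $m$ is a large Fibonacci number, the $d_i$ can be chosen so that $\Vol(Z)\ge c\,m\log m$, with $c>0$ independent of $m$.
\end{claim}

\begin{proof}[Proof]
Let $q$ be the Fibonacci number preceding $m$, and let $L=\Z^2+\Z\,(1/m,q/m)$. The $m$ corners from east to north have coordinates $(d_{4j+2},1-d_{4j+1})$, $0\le j<m$. Choose the $d_i$ so that these points have the same horizontal and vertical orders as the $m$ points of $L\cap[0,1)^2$.

The double $DZ$ is $F\times\Sp$ with the horizontal circles drilled from one level and the vertical circles from another. Fill in every cusp coming from a puncture of $F$, except for those $m$ corners. Fill in all but $m$ horizontal and $m$ vertical circles, keeping circles that separate these corners cyclically. After reparametrizing the two coordinates, the result is
$$\big((\R^2\setminus L)/\Z^2\big)\times\Sp$$
with the circles $y\in\frac1{2m}+\frac1m\Z$ drilled from one level and the circles $x\in\frac1{2m}+\frac1m\Z$ from another.

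Since $q$ is prime to $m$, this is an $m$-fold cover of $((\R^2\setminus L)/L)\times\Sp$ with one simple closed curve drilled from each of two levels. In the basis $e_1=(1/m,q/m)$, $e_2=(0,1)$ of $L$, these curves are $me_1-qe_2$ and $e_2$. The continued fraction of $q/m$ consists of ones and has length comparable to $\log m$. So the Farey distance between the two slopes is at least $c_1\log m$, for some $c_1>0$. Dehn filling does not increase volume, and we conclude that
$$2\Vol(Z)=\Vol(DZ)\ge m\cdot c_0c_1\log m.\qedhere$$
\end{proof}

Together with \eqref{VZ}, this proves the lower bound for the canonical lift.
\vskip .2cm
Next we construct a lift of small volume. Parametrize the geodesic $\gamma$ by $\R/\pi\Z$ and let $\widetilde\gamma(t)=(\gamma(t),t)$. Its exterior is the mapping torus of the point-pushing map along the filling curve $\gamma$, so it is hyperbolic \cite{Kra81,Thu82}. By \ref{iso}(2) we may replace $\gamma$ with the loop at a base point $x$ that runs through $a^{k_1},b^{k_2},a^{-k_3},\dots$ in $4m$ successive time intervals. At the middle level of each interval, drill the two boundary circles of a thin annulus about $a$ or $b$, as appropriate. By \ref{iso}(3), the drilled manifold is $(T_0\setminus\{x\})\times\Sp$ minus $4m$ pairs of circles, alternately horizontal and vertical. This is a $2m$-fold cyclic cover of the fixed manifold $X_0$ that has one pair of each kind. Hence
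$$\Vol(M_{\widetilde\gamma})\le 2m\,v_3\|X_0\|.$$

Finally, cut $T_0$ along the circle $y=1/2$. All the arcs of $\alpha$ in the resulting pair of pants are essential, so they represent the classes of the $\gamma$-arcs for the multicurve $\{a\}$. The arc that contains a horizontal segment $s_i$ returns to the boundary circle it started from. In the cyclic cover, which is a strip with a row of punctures, it cuts off $k_i$ punctures. These $2m$ classes are distinct, so $N(\gamma,\{a\})\ge2m-3$. By Theorem \ref{main}, every lift with hyperbolic exterior has volume at least $v_8(2m-3)$.
\end{proof}

\section{Further comments}\label{s5}

The conjecture of \cite{Rod20} also fails, by an arbitrarily large factor, on the surface of genus $g\ge1$ with $n\ge1$ cusps, for a suitable hyperbolic metric. Take a horizontal cylinder made of $d=2g-2+n$ unit squares. Divide its top into $2g-1$ intervals, one of length $n$ and the others of length $1$, and glue them to the bottom by translations, in reverse order. Removing the vertices gives a $d$-fold cover of $T_0$ of genus $g$ with $n$ cusps, in which $a$ acts on the sheets as a $d$-cycle. Give it the pulled-back metric. In the proof of Theorem \ref{conj} we are free to take $k_1\equiv1$ and all the other $k_i\equiv0$ modulo $d!$. The preimage of $\gamma$ is then a single filling geodesic, and the volumes of both lifts are multiplied by $d$. We have not proved the corresponding statement for closed surfaces.
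\vskip .2cm
Theorem \ref{sharp} leaves an additive constant undetermined. We do not know whether a canonical lift can give equality in Theorem \ref{main}.
\vskip .2cm
Theorem \ref{main} is optimal as a function of $N(\gamma,\Pi)$, but it is not a two-sided estimate for each geodesic. By Theorem \ref{conj}, no lower bound that holds for all lifts can be comparable to $\Vol(M_{\widehat\gamma})$ for all $\gamma$. This applies in particular to the best bound that Theorem \ref{main} gives over all multicurves in all finite covers (Remark \ref{links}). A formula for $\Vol(M_{\widehat\gamma})$ up to constants has to take into account the order in which the tangent lines of $\gamma$ sit in the fibers.

\end{document}
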